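\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A short proof of the conditional central limit theorem\\ for exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

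\noindent{\bf Abstract:}
Fang, Liu, Su and Wang proved a central limit theorem (CLT) for the number of two stars in a
subcritical exponential random graph model (ERGM) conditioned on its number of edges, with explicit
mean and variance and with Wasserstein error $O(n^{-1/2+\varepsilon})$. We give a short proof, which
also removes the $\varepsilon$. We complete a square in the vertex degrees and integrate by parts once
under the conditional law. No local limit theorem, Hoeffding decomposition or expansion in centered
subgraph counts is needed. The only result on ERGMs that we use is the Poincar\'e inequality of
Ganguly and Nam.

\section{Introduction}

Exponential random graph models (ERGMs) weight a graph according to its numbers of copies of a few
small subgraphs. They go back to \citet{HL81} and \citet{FS86}. In the dense subcritical regime, every
subgraph count follows the edge count to first order, and CLTs with increasingly good rates were
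obtained by \citet{FLSZ24}, \citet{W25} and \citet{LLL26}. Fixing the number of edges, as is natural in
hypothesis testing \citep{BN18}, removes this leading fluctuation. \citet{FLSW25} showed that what
remains of the two star count is again asymptotically normal. The purpose of this paper is to give a
simpler proof of their theorem.

We use the formulation of \citet{BBS11} and \citet{CD13}. A simple graph on $[n]=\{1,\dots,n\}$ is
identified with its edge indicators $Y=(Y_e)$, where $e=ij$ runs over the $N=n(n-1)/2$ unordered pairs
of vertices. Fix simple graphs $H_1,\dots,H_m$ without isolated vertices, where $H_1$ is an edge and the
others have at least two edges. Let $v_l$, $e_l$ and $s_l$ be the numbers of vertices, edges and two
stars (pairs of adjacent edges) of $H_l$. For $\beta\in\mathbb R\times(0,\infty)^{m-1}$, the ERGM is the
law
\begin{equation}\label{eq:ergm}
\P(Y=y)\propto\exp\cH(y),\qquad \cH(y)=\sum_{l=1}^m\beta_l\,n^{2-v_l}\Hom(H_l,y),
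\end{equation}
where $\Hom(H_l,y)$ counts injective homomorphisms. Put
\[
\Phi_\beta(a)=\sum_{l=1}^m\beta_le_la^{e_l-1},\qquad
\varphi_\beta(a)=\frac{\exp(2\Phi_\beta(a))}{1+\exp(2\Phi_\beta(a))}.
\]
The parameter $\beta$ is \emph{subcritical} if $\varphi_\beta$ has exactly one fixed point $p_\beta$ in
$(0,1)$ and $\varphi_\beta'(p_\beta)<1$. Throughout, $B$ is a compact set of subcritical parameters, and
$C,c$ are positive constants that depend only on $B$ and $H_1,\dots,H_m$.

Let $n\geq2$ and let $\beta\in B$, possibly depending on $n$. Set
\[
p=\E Y_e,\qquad q=1-p,\qquad \kappa=1-2q\sum_{l=2}^m\beta_ls_lp^{e_l-1},
\]
and assume that $M=Np$ is an integer. Write $E$ and $V$ for the numbers of edges and two stars of the
random graph, $Z$ for a standard normal variable, and
$d_{\mathcal W}(X,Z)=\sup|\E u(X)-\E u(Z)|$, the supremum being over $1$-Lipschitz functions $u$.

\begin{theorem}\label{thm:main}
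Let the graph follow \eqref{eq:ergm} with parameters $(\beta_1',\beta_2,\dots,\beta_m)$, where
$\beta_1'\in\mathbb R$ is arbitrary. Conditionally on $E=M$,
\[
d_{\mathcal W}\Big(\frac{V-\mu}{\sigma},Z\Big)\leq Cn^{-1/2},\qquad\text{where}\quad
\mu=N(n-2)p^2+Npq\,\frac{1-\kappa}{\kappa},\quad \sigma^2=\frac{Nnp^2q^2}{\kappa^2}.
\]
\end{theorem}

\begin{remark}
The hypotheses, $\mu$ and $\sigma$ are those of \citet[Theorem~1.1]{FLSW25}, where $p$ is called
$\widetilde p_n$ and the bound is $C_\varepsilon n^{-1/2+\varepsilon}$. We will see that $\kappa\geq1/2$
for large $n$. For the remaining $n$ the statement presupposes $\kappa\neq0$.
\end{remark}

\begin{remark}
For the model whose only interaction is the two star, \citet{MX23} proved an unconditional CLT for an
edge-corrected two star count, and \citet{FLW26} obtained mixing and concentration estimates under the
conditional law. We use neither result.
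\end{remark}

The proof of \citet{FLSW25} is based on the exchangeable pair approach of \citet{DT23}. Its main
burden is a linearity condition, which is verified by expanding the drift of $V$ in centered subgraph
counts and estimating the mean and the fluctuations of each one. It also needs a local limit theorem
for $E$, derived from the CLT for $E$.

We proceed as follows. Given $E=M$, the count $V$ is an affine function of $\sum_iD_i^2$, where $D_i$ is
the centered degree of vertex $i$. We write $\kappa D_i=X_i+R_i$, where $X_i$ satisfies an exact
integration by parts formula and $R_i$ is of order $1$. Discarding $R_i$ would leave the error
$2\sum_iX_iR_i$, for which a termwise bound gives only $n^{3/2}\asymp\sigma$. Instead of looking for
cancellation in this sum, we use
\begin{equation}\label{eq:square}
\kappa^2D_i^2=X_i(\kappa D_i+R_i)+R_i^2 .
\end{equation}
The first term can be integrated by parts, and the second contributes only order $n$ in total. After
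this step, every error term can be bounded directly.

The bounds come from the Poincar\'e inequality. Let $y^{e+}$ and $y^{e-}$ be the graph $y$ with the edge
$e$ added and removed, and let
\[
\partial_eF(y)=F(y^{e+})-F(y^{e-}),\qquad |\nabla F|^2=\sum_e(\partial_eF)^2 .
\]
We write $\|\cdot\|_r$ for the norm of $L^r(\P)$ and abbreviate $\||\nabla F|\|_r$ to $\|\nabla F\|_r$.
By \citet[Theorem~2.1]{GN24}, for every real function $F$ of the graph,
\begin{equation}\label{eq:poincare}
\Var F\leq C\,\E|\nabla F|^2 .
\end{equation}
As in \citet{FLSW25}, we need the constant to be uniform over $\beta\in B$. The published statement is
for a fixed parameter, so Appendix~\ref{app} goes through the known argument to confirm this. The next
proposition says that conditioning costs only a constant factor. It takes the place of the local limit
theorem and is responsible for the removal of $\varepsilon$. Let $\P_M=\P(\,\cdot\mid E=M)$, with
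expectation $\E_M$.

\begin{proposition}\label{prop:transfer}
For all large $n$, every function $F$ and every $r\geq1$,
\[
\big(\E_M|F-\E F|^r\big)^{1/r}\leq C_r\|\nabla F\|_{2r},
\]
where $C_r$ depends only on $r$, $B$ and $H_1,\dots,H_m$.
\end{proposition}

Several ingredients have precedents. Identity \eqref{eq:gnz} below is the discrete
Georgii--Nguyen--Zessin formula \citep{NZ79}. Single-edge moves were used to compare neighboring values
of an integer statistic by \citet{RR15} and \citet{DT23}. Lemma~\ref{lem:moment} is a discrete form of an
estimate of \citet{AS94}; see also \citet[Appendix~C]{FLSW25}. Approximations of local counts by degrees,
similar to our bound on $R_i$, appear in \citet{W25,W26}. For the unconditional CLT, \citet{LLL26} also
gain by keeping a remainder inside the expectation, and treat it with a second Stein equation.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from a list of estimates,
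Proposition~\ref{prop:est}. Propositions~\ref{prop:transfer} and~\ref{prop:est} are proved in
Sections~\ref{sec:transfer} and~\ref{sec:est}, respectively.

\section{Proof of main result}\label{sec:main}

The law given $E=M$ does not involve the edge parameter, so we take $\beta_1'=\beta_1$. We write $O(a)$
for a quantity bounded in absolute value by $Ca$. Adapting the notation of \citet{FLSW25}, we write
$X=O_r(a)$ if $(\E_M|X|^r)^{1/r}\leq C_ra$ for every $r\geq1$. By H\"older's inequality,
$O_r(a)O_r(b)=O_r(ab)$. All bounds are uniform in the vertex labels.

\subsection{Integration by parts given the number of edges}

Let $h_e=\partial_e\cH$, which does not depend on $Y_e$. Counting the embeddings of $H_l$ that cover $e$,
or both $e$ and $e'$, gives
\begin{equation}\label{eq:h}
|h_e|\leq C,\qquad |\partial_{e'}h_e|\leq Cn^{2-|e\cup e'|}\quad(e'\neq e).
\end{equation}
The conditional probability of $Y_e=1$ given the other indicators is
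$\pi_e=\exp(h_e)/(1+\exp(h_e))$. Hence $\pi_e$ and $p=\E\pi_e$ lie in $[c,1-c]$. Define
\[
w_e=(1-Y_e)\exp(h_e),\qquad S=\sum_ew_e,
\]
and note that $S\geq c(N-E)$. If $y_e=0$, then $\P(Y=y^{e+})=\exp(h_e(y))\P(Y=y)$. Therefore, for every
$F$,
\begin{equation}\label{eq:gnz}
\E[w_eF]=\E[Y_eF(Y^{e-})].
\end{equation}
In particular $\E w_e=p$.

\begin{lemma}\label{lem:ibp}
Let $(\psi_e)$ be functions on the graphs with $M-1$ or $M$ edges such that $\sum_ew_e\psi_e=0$. Then
\[
\E_M\sum_e(Y_e-w_e)\psi_e=\E_M\sum_eY_e\,\partial_e\psi_e .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:gnz} to $F=\psi_e\one_{\{E=M-1\}}$ and sum over $e$. This gives
$\E_M\sum_eY_e\psi_e(Y^{e-})=0$. Now use $Y_e\psi_e(Y^{e-})=Y_e\psi_e-Y_e\partial_e\psi_e$ and
$\sum_ew_e\psi_e=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $d_i$ be the degree of vertex $i$ and $S_i=\sum_{j\neq i}w_{ij}$. Define
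\[
D_i=d_i-(n-1)p,\qquad X_i=q(d_i-S_i),\qquad R_i=\kappa D_i-X_i,\qquad g_i=\kappa D_i+R_i .
\]
For $e=ij$, put $D_e=D_i+D_j$ and $g_e=g_i+g_j$. Three sums will appear in the error terms:
\[
\Lambda=\sum_ew_eg_e=\sum_iS_ig_i,\qquad T=\sum_i\sum_{j\neq i}Y_{ij}\,\partial_{ij}R_i,\qquad
\Xi=\sum_e(Y_e-p)D_e^2 .
\]

\begin{proposition}\label{prop:est}
For all large $n$, we have $\kappa\geq1/2$ and
\begin{gather*}
D_i=O_r(n^{1/2}),\qquad R_i=O_r(1),\qquad E-S=O_r(n),\\
\Lambda=O_r(n^2),\qquad T=O_r(n),\qquad \Xi=O_r(n^{5/2}).
\end{gather*}
Moreover, on every graph, $\partial_eR_i=O(1)$, $\partial_eS=O(1)$, $\Lambda=O(n^3)$ and
$\partial_e\Lambda=O(n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q=\sum_iD_i^2$ and $\tau=Npq/\kappa$, so that $\kappa\sigma^2=npq\tau$. For every graph, define $W$ by
\begin{equation}\label{eq:W}
Q=2\tau+2\sigma W .
\end{equation}
When $E=M$, we have $\sum_iD_i=0$ and $V=\sum_i\binom{d_i}2=Q/2+N(n-2)p^2-Npq$, so $W=(V-\mu)/\sigma$.
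Since $|W|=|\kappa Q-2Npq|/(2pq\sqrt{Nn})$ is bounded when $n$ is bounded, we may assume that $n$ is
large. Then $\sigma\asymp n^{3/2}$.

Let $u$ be $1$-Lipschitz and let $f$ be the bounded solution of the Stein equation
$f'(x)-xf(x)=u(x)-\E u(Z)$. By \citet[Lemma~2.4]{CGS11}, $|f|$, $|f'|$ and $|f''|$ are at most $2$.
Differentiating the equation shows that $|xf'(x)|\leq5$. It suffices to prove
\begin{equation}\label{eq:goal}
\sigma\,\E_M[Wf(W)-f'(W)]=O(n).
\end{equation}
We apply Lemma~\ref{lem:ibp} to
\[
\psi_e=\gamma_ef(W),\qquad \gamma_e=g_e-\Lambda/S,
\]
for which $\sum_ew_e\psi_e=0$ by the definition of $\Lambda$. On graphs with $M-1$ or $M$ edges we have
$S\geq cn^2$. Thus Proposition~\ref{prop:est} gives $\Lambda/S=O_r(1)$, and also
$\partial_e(\Lambda/S)=O(1/n)$ when $E=M$ and $Y_e=1$. From now on $E=M$.

\medskip
\textbf{Step 1: the left-hand side.} By \eqref{eq:square} and \eqref{eq:W},
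\begin{equation}\label{eq:left}
\begin{split}
q\sum_e(Y_e-w_e)\gamma_e&=\sum_iX_ig_i-q(E-S)\frac{\Lambda}{S}
=\kappa^2Q-\sum_iR_i^2+O_r(n)\\
&=2\kappa^2\tau+2\kappa^2\sigma W+O_r(n).
\end{split}
\end{equation}

\textbf{Step 2: the right-hand side.} Let $e=ij$ and $Y_e=1$. Then
\begin{equation}\label{eq:product}
\partial_e\psi_e=f(W)\,\partial_e\gamma_e+\gamma_e(Y^{e-})\,\partial_ef(W).
\end{equation}
In the first term, $\partial_e\gamma_e=2\kappa+\partial_eR_i+\partial_eR_j+O(1/n)$, so
\begin{equation}\label{eq:right1}
q\sum_eY_e\,\partial_e\gamma_e=2\kappa qM+qT+O(n)=2\kappa^2\tau+O_r(n).
\end{equation}
In the second term, $\partial_e\gamma_e=O(1)$ and $\partial_eW=(D_e-1)/\sigma=O_r(1/n)$. Therefore, using
Taylor's formula for $f$,
\[
\gamma_e(Y^{e-})=\kappa D_e+O_r(1),\qquad \partial_ef(W)=f'(W)D_e/\sigma+O_r(n^{-3/2}).
\]
The product of these is $\kappa f'(W)D_e^2/\sigma+O_r(1/n)$. Since $\sum_iD_i=0$, we have
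$\sum_eD_e^2=(n-2)Q$, whence $\sum_eY_eD_e^2=p(n-2)Q+\Xi=npQ+O_r(n^{5/2})$. It follows that
\begin{equation}\label{eq:right2}
\begin{split}
q\sum_eY_e\,\gamma_e(Y^{e-})\,\partial_ef(W)&=\frac{\kappa npq}{\sigma}\,(2\tau+2\sigma W)f'(W)+O_r(n)\\
&=2\kappa^2\sigma f'(W)+O_r(n),
\end{split}
\end{equation}
where the last step uses $npq\tau=\kappa\sigma^2$ and $|Wf'(W)|\leq5$.

\medskip
\textbf{Step 3: conclusion.} Multiply the identity of Lemma~\ref{lem:ibp} by $q$ and insert
\eqref{eq:left}--\eqref{eq:right2}. The terms $2\kappa^2\tau\,\E_Mf(W)$ cancel, leaving
$2\kappa^2\sigma\,\E_M[Wf(W)-f'(W)]=O(n)$. As $\kappa\geq1/2$, this is \eqref{eq:goal}.
\end{proof}

\section{Proof of Proposition~\ref{prop:transfer}}\label{sec:transfer}

We begin with a chain rule. Let $r\geq1$, and let $\Psi$ be $|F|^r$ or $|F|^r\operatorname{sgn}F$. Then
$|\partial_e\Psi|\leq r\max_\pm|F(Y^{e\pm})|^{r-1}|\partial_eF|$. Since $\partial_eF$ does not depend on
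$Y_e$ and $c\leq\pi_e\leq1-c$, we get $\E(\partial_e\Psi)^2\leq Cr^2\E[|F|^{2r-2}(\partial_eF)^2]$.
Summation over $e$ and H\"older's inequality yield
\begin{equation}\label{eq:chain}
\|\nabla\Psi\|_2\leq Cr\|F\|_{2r}^{r-1}\|\nabla F\|_{2r}.
\end{equation}

\begin{lemma}\label{lem:moment}
For every $F$ and $r\geq1$, we have $\|F-\E F\|_{2r}\leq Cr\|\nabla F\|_{2r}$.
\end{lemma}

\begin{proof}
We may assume that $0$ is a median of $F$, and hence of $\Psi=|F|^r\operatorname{sgn}F$. Then
$|\E\Psi|^2\leq\Var\Psi$, so \eqref{eq:poincare} gives
$\|F\|_{2r}^r=\|\Psi\|_2\leq C\|\nabla\Psi\|_2$. Apply \eqref{eq:chain} and
$\|F-\E F\|_{2r}\leq2\|F\|_{2r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $\rho_k=\P(E=k)$. By \eqref{eq:poincare} and Chebyshev's inequality, $E$ lies with probability at
least $1/2$ in an integer interval $J$ of length $O(n)$ centered at $M$. For large $n$ and $k\in J$, both
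$k$ and $N-k$ are at least $cn^2$. Also, $\E(S-E)=0$, and $\partial_e(S-E)=O(1)$ by \eqref{eq:h}. Hence
Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:SE}
\|S-E\|_r\leq Crn\qquad(r\geq1).
\end{equation}

\textbf{Step 1: restriction to one value of $E$.} Given $F$, put $a_k=k\,\E[F\one_{\{E=k\}}]$. Apply
\eqref{eq:gnz} to $F\one_{\{E=k\}}$ and sum over $e$ to obtain
\begin{equation}\label{eq:levels}
a_{k+1}-a_k=\E\big[(S-E)F\one_{\{E=k\}}\big]+\E\Big[\sum_eY_e\,\partial_eF\,\one_{\{E=k+1\}}\Big].
\end{equation}
Since $a_0=0$, telescoping and the Cauchy--Schwarz inequality give
$|a_k|\leq\|S-E\|_2\|F\|_2+\sqrt N\|\nabla F\|_2$. Thus
\begin{equation}\label{eq:trace}
\big|\E[F\mid E=k]\big|\leq\frac{C}{n\rho_k}\big(\|F\|_2+\|\nabla F\|_2\big)\qquad(k\in J).
\end{equation}

\textbf{Step 2: $\rho_M\geq c/n$.} Taking $F=1$ in \eqref{eq:trace} shows that $\rho_k\leq C/n$ on $J$.
So we can fix a constant $C_1$ such that $L_k:=\log(C_1/(n\rho_k))\geq1$ on $J$. Next take
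$F=\exp(\pm c(S-E)/n)$. If $c$ is small, then $\|F\|_2\leq C$ by \eqref{eq:SE}, and $|\nabla F|\leq CF$
because $\partial_e(S-E)=O(1)$. By \eqref{eq:trace} and Jensen's inequality,
\[
\big|\E[S-E\mid E=k]\big|\leq CnL_k\qquad(k\in J).
\]
Now \eqref{eq:levels} with $F=1$ says that
\[
\frac{\rho_{k+1}}{\rho_k}=\frac{\E[S\mid E=k]}{k+1}=1+O(L_k/n).
\]
This ratio is also at least $c$, since $S\geq c(N-E)$. We may therefore take logarithms, which gives
$|L_{k+1}-L_k|\leq CL_k/n$, that is, $L_{k+1}/L_k=1+O(1/n)$. As $J$ has length $O(n)$, the values of $L_k$
on $J$ agree up to a bounded factor. Some $k\in J$ has $\rho_k\geq c/n$, and so $L_k\leq C$. Hence
$L_M\leq C$, as required.

\medskip
\textbf{Step 3: conclusion.} Let $\E F=0$. Apply \eqref{eq:trace} to $|F|^r$ with $k=M$. By Step 2,
\eqref{eq:chain} and Lemma~\ref{lem:moment},
\[
\E_M|F|^r\leq C\big(\|F\|_{2r}^r+r\|F\|_{2r}^{r-1}\|\nabla F\|_{2r}\big)\leq C_r^r\,\|\nabla F\|_{2r}^r .
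\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:est}}\label{sec:est}

Let $U\subset[n]$ be a set of bounded size. We write $F\sim_Ua$ if
\[
|F|\leq C,\qquad |\E F-a|\leq C/n,\qquad
|\partial_eF|\leq\begin{cases}C/n,&e\cap U\neq\emptyset,\\ C/n^2,&e\cap U=\emptyset.\end{cases}
\]
The relation persists when $U$ is enlarged. It implies $|\nabla F|\leq Cn^{-1/2}$, and
$|\nabla F|\leq C/n$ if $U=\emptyset$. By Lemma~\ref{lem:moment} and Proposition~\ref{prop:transfer},
\begin{equation}\label{eq:conc}
F\sim_Ua\ \Longrightarrow\ F-a=O_r(n^{-1/2}),\qquad\quad
F\sim_\emptyset a\ \Longrightarrow\ F-a=O_r(n^{-1}),
\end{equation}
and the same moment bounds hold under $\P$. The following rules allow us to compute $a$ by replacing
each edge indicator by $p$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] If $F\sim_Ua$ and $G\sim_Ub$, then $F+G\sim_Ua+b$, $FG\sim_Uab$, and $\phi(F)\sim_U\phi(a)$ for
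any fixed smooth $\phi:\mathbb R\to\mathbb R$.
\item[(b)] $h_e\sim_e\log(p/q)$, $\exp(h_e)\sim_ep/q$ and $\pi_e\sim_ep$.
\item[(c)] If $F_k\sim_{U\cup\{k\}}a$ for all $k\notin U$, and $A\subset U$, then
\[
\frac1n\sum_{k\notin U}F_k\prod_{i\in A}Y_{ik}\ \sim_U\ p^{|A|}a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds on $\partial_e$ are immediate. The means are as claimed by the Cauchy--Schwarz inequality
and Taylor's formula, because $\Var F$ and $\Var G$ are $O(1/n)$ by \eqref{eq:poincare}.

(b) By \eqref{eq:h}, $h_e\sim_e\E h_e$. Part (a) with $\phi(x)=\exp(x)/(1+\exp(x))$ gives
$p=\E\pi_e=\phi(\E h_e)+O(1/n)$. Hence $\E h_e=\log(p/q)+O(1/n)$, and (a) gives the other two relations.

(c) If $e$ meets $U$, then $\partial_e$ of the $k$th summand is $O(1/n)$, except for at most one $k$, for
which it is $O(1)$. If $e$ does not meet $U$, it is $O(n^{-2})$, except for the two $k\in e$, for which
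it is $O(1/n)$. This proves the bounds on $\partial_e$. For the mean, fix $k$ and $i\in A$. Since
$\partial_{ik}F_k=O(1/n)$, conditioning on all indicators but $Y_{ik}$ shows that replacing $Y_{ik}$ by
$\pi_{ik}$ changes the mean of the summand by $O(1/n)$. By (a) and (b),
$F_k\pi_{ik}\sim_{U\cup\{k\}}pa$. Induction on $|A|$ finishes the proof.
\end{proof}

Let $K$ be a fixed graph with $v(K)$ vertices and $e(K)$ edges. Suppose that some pairwise nonadjacent
vertices of $K$, the roots, are mapped bijectively to $U$. Summing out the other vertices one at a time
by rule (c), starting from the constant function $1$, we find that the \emph{rooted density} of $K$
satisfies
\begin{equation}\label{eq:rooted}
n^{|U|-v(K)}\sum_\iota\prod_{e\in K}Y_{\iota(e)}\ \sim_U\ p^{e(K)}.
\end{equation}
Here $\iota$ runs over the injections of the vertices of $K$ into $[n]$ that extend the map on the roots.

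\begin{proof}[Proof of Proposition~\ref{prop:est}]
\textbf{Step 1: the constant $\kappa$.} In $h_e$, each of the $2e_l$ oriented edges of $H_l$ contributes
$\beta_l$ times a rooted density with $e_l-1$ edges. So $h_e\sim_e2\Phi_\beta(p)$ by \eqref{eq:rooted},
and rule (b) gives $\varphi_\beta(p)=p+O(1/n)$. Thus, along any sequence with $n\to\infty$,
$\beta\to\beta^*\in B$ and $p\to a$, we have $a=p_{\beta^*}$. Since $2s_l\leq e_l(e_l-1)$, along such a
sequence
\[
1-\kappa\leq pq\,\Phi_\beta'(p)\longrightarrow\tfrac12\varphi_{\beta^*}'(p_{\beta^*})<\tfrac12 .
\]
By compactness, $\kappa\geq1/2$ for all large $n$.

\medskip
\textbf{Step 2: $D_i$, $E-S$ and $\Lambda$.} Lemma~\ref{lem:rules} gives $d_i/n\sim_{\{i\}}p$ and
$S_i/n\sim_{\{i\}}q\cdot p/q=p$. Consequently
\begin{equation}\label{eq:first}
\frac{D_i}n\sim_{\{i\}}0,\qquad \frac{R_i}n\sim_{\{i\}}0,\qquad
\frac{E-S}{n^2}\sim_\emptyset0,\qquad \frac{\Lambda}{n^3}\sim_\emptyset0,
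\end{equation}
where the last two follow from rule (c) with $U=\emptyset$. Together with \eqref{eq:conc}, this proves the
claims about $D_i$, $E-S$ and $\Lambda$, and all the deterministic bounds.

\medskip
\textbf{Step 3: $R_i$ and $T$.} By \eqref{eq:h},
$\partial_{ij}\exp(h_{ik})=\exp(h_{ik})\,\partial_{ij}h_{ik}+O(n^{-2})$ for $k\neq i,j$. Since
$R_i=\kappa D_i-qd_i+qS_i$, it follows that $\partial_{ij}R_i=F_{ij}+O(1/n)$, where
\[
F_{ij}=\kappa-q\big(1+\exp(h_{ij})\big)+q\sum_{k\neq i,j}(1-Y_{ik})\exp(h_{ik})\,\partial_{ij}h_{ik}.
\]
In $n\,\partial_{ij}h_{ik}$, each of the $2s_l$ ways of mapping a two star of $H_l$ onto the edges $ij,ik$
contributes $\beta_l$ times one of the following. If the two star does not span a triangle of $H_l$, it is
a density with $e_l-2$ edges rooted at $\{i,j,k\}$. If it does, it is $Y_{jk}$ times such a density with
$e_l-3$ edges. In both cases, \eqref{eq:rooted} and Lemma~\ref{lem:rules} apply, and we obtain
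\[
F_{ij}\ \sim_{\{i,j\}}\ \kappa-q\Big(1+\frac pq\Big)+q\cdot q\cdot\frac pq\sum_{l=2}^m2s_l\beta_lp^{e_l-2}
=\kappa-1+(1-\kappa)=0 .
\]
Two applications of rule (c) give $n^{-2}\sum_i\sum_{j\neq i}Y_{ij}F_{ij}\sim_\emptyset0$, so $T=O_r(n)$ by
\eqref{eq:conc}. Moreover, $\|\partial_{ij}R_i\|_r\leq C_rn^{-1/2}$ by \eqref{eq:conc} under $\P$, while
$\partial_eR_i=O(1/n)$ for $i\notin e$ by \eqref{eq:first}. By Minkowski's inequality,
$\|\nabla R_i\|_r\leq C_r$. Finally, $\E R_i=0$ because $\E w_e=\E Y_e=p$. Hence
Proposition~\ref{prop:transfer} gives $R_i=O_r(1)$.

\medskip
\textbf{Step 4: $\Xi$.} We have $\|D_e\|_r\leq C_rn^{1/2}$ and $\|\pi_e-p\|_2\leq Cn^{-1/2}$. Changing $Y_e$
changes $D_e^2$ by $O(|D_e|+1)$. Conditioning on the other indicators therefore gives
\[
\E[(Y_e-p)D_e^2]=\E[(\pi_e-p)D_e^2]+O(n^{1/2})=O(n^{1/2}),
\]
so $\E\Xi=O(n^{5/2})$. In $\partial_e\Xi$, the pair $e$ contributes $O(D_e^2+1)$, each of the $2(n-2)$
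adjacent pairs $e'$ contributes $O(|D_{e'}|+1)$, and the other pairs contribute nothing. Hence
$\|\partial_e\Xi\|_r\leq C_rn^{3/2}$ and $\|\nabla\Xi\|_r\leq C_rn^{5/2}$.
Proposition~\ref{prop:transfer} gives $\Xi=O_r(n^{5/2})$.
\end{proof}

\appendix
\section{Uniformity in the Poincar\'e inequality}\label{app}

This appendix contains nothing new. We run the burn-in and contraction argument of \citet{BBS11} and
\citet{GN24} to confirm that \eqref{eq:poincare} holds uniformly on $B$, for either sign of $\beta_1$. For
bounded $n$ this is clear, as $\P$ is comparable to the uniform measure. By compactness, it suffices to
treat large $n$ and $\beta$ within a small distance $\delta$ of a given $\beta^*\in B$. Let $\varphi$, $\Phi$
and $p_*$ be the two functions and the fixed point associated with $\beta^*$. An event indexed by $t$ is
called \emph{negligible} if its probability is at most $C\exp(-cn)$, uniformly in $t$. Here $C$ and $c$ may
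depend on $\beta^*$ and $\delta$, whereas $C_0$ below does not depend on $\delta$.

Let each pair $e$ ring at rate one. At a ring, draw an independent uniform mark $\xi\in[0,1]$ and set the
state of $e$ to $\one_{\{\xi\leq\pi_e\}}$. The functions $\partial_{e'}h_e$ are nonnegative and increasing.
Hence all trajectories lie between the trajectories $Y_t^-\leq Y_t^+$ started from the empty and the
complete graph.

Let $t_1=\log(1/\delta)$. For $a\in[0,1]$ and $t\geq t_1$, let $G_t^a$ consist of the pairs that did not
ring in $(t-t_1,t]$ or whose last mark is at most $a$. This is an Erd\H{o}s--R\'enyi graph with edge
probability within $\delta$ of $a$. By the bounded differences inequality, outside a negligible event,
\begin{equation}\label{eq:er}
\pi_e(G_t^a)\leq\varphi(a)+C_0\delta,\qquad
\sum_{e'}\partial_{e'}h_e(G_t^a)\leq2\Phi'(a)+C_0\delta\qquad\text{for all }e.
\end{equation}
Suppose that $\{\max_e\pi_e(Y_t^+)>a\}$ is negligible for $t\geq t_0$, as it is when $a=1$. For
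$t\geq t_0+t_1$, the expected number of rings in $(t-t_1,t]$ just before which this event holds is at most
$CNt_1\exp(-cn)$. So $Y_t^+\leq G_t^a$ outside a negligible event. By \eqref{eq:er}, the supposition then
holds with $\min\{1,\varphi(a)+C_0\delta\}$ and $t_0+t_1$ in place of $a$ and $t_0$. A symmetric argument
applies to $Y_t^-$.

The iterates of $\varphi$ from $0$ and from $1$ converge to $p_*$. Thus, given $\eta>0$, a small $\delta$ and
a bounded number of repetitions give the following. For $t\geq C$, outside a negligible event, every $e$
satisfies
\[
p_*-\eta\leq\pi_e(Y_t^-)\leq\pi_e(Y_t^+)\leq p_*+\eta,\qquad
\sum_{e'}\partial_{e'}h_e(Y_t^+)\leq2\Phi'(p_*)+C_0\eta .
\]
Let $\Delta_t$ be the number of pairs at which $Y_t^+$ and $Y_t^-$ differ. Since
$\partial_{e'}h_e=\partial_eh_{e'}$ is increasing, these bounds imply
\[
\sum_e\big(\pi_e(Y_t^+)-\pi_e(Y_t^-)\big)
\leq\big(p_*(1-p_*)+\eta\big)\big(2\Phi'(p_*)+C_0\eta\big)\Delta_t\leq(1-c)\Delta_t
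\]
for small $\eta$, because $2p_*(1-p_*)\Phi'(p_*)=\varphi'(p_*)<1$. Hence
$\frac{d}{dt}\E\Delta_t\leq-c\,\E\Delta_t+CN\exp(-cn)$ for $t\geq C$, and so $\E\Delta_n\leq C\exp(-cn)$.

The dynamics is reversible for $\P$; let $\lambda$ be its spectral gap. In time $n$, the semigroup multiplies
the oscillation of a corresponding eigenfunction by $\exp(-\lambda n)$. By the coupling, this factor is at
most $\P(\Delta_n>0)\leq C\exp(-cn)$. Therefore $\lambda\geq c$ for large $n$. The Dirichlet form is
$\sum_e\E[\pi_e(1-\pi_e)(\partial_eF)^2]\leq\E|\nabla F|^2$, and \eqref{eq:poincare} follows.

\end{document}
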